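\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
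\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\gbar}{\bar{\mathfrak g}^{\ast}}

\title{\bf Boundary and Singularities of the Wonderful Compactification of a Semisimple Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a complex semisimple Lie algebra with adjoint group $G$, Cartan subalgebra $\fh$ and Weyl group $W$. Evens and Li defined a compactification $\gbar$ of $\fg^*$. They proved that the closure $\bar\fh$ of $\fh$ in it is normal, with boundary components indexed by good root subsystems. We study $\gbar$ itself. We prove that good root subsystems account for all its boundary components if and only if every simple factor of $\fg$ is $\fsl_n$ with $n\le 5$. For every $\fg$, we show that the semistable locus of $\gbar$ is normal, classify the $G\ltimes\fg^*$-orbits in this locus, and prove that $\gbar/\!/G\cong\bar\fh/W$. On the other hand, $\gbar$ is singular along a divisor for $\fsl_6$, and it is not normal for any simple Lie algebra of rank at least six.
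\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type with Lie algebra $\fg$. The wonderful compactification of $G$, due to De Concini and Procesi \cite{DCP}, is an orbit closure in the variety of Lagrangian subalgebras of $\fg\oplus\fg$. Evens and Li \cite{EL2} introduced an additive counterpart. The group $D:=G\ltimes\fg^*$ acts on the variety of Lagrangian subalgebras of its Lie algebra $\fd$. The orbit of $\fg\subseteq\fd$ is a copy of $\fg^*$, and its closure $X:=\gbar$ is the \textit{wonderful compactification} of $\fg^*$. The geometry of $X$ was left open in \cite{EL2}, except for $\fsl_2$, where $X\cong\PP^3$. That paper describes the closure $\bar\fh$ in $X$ of a Cartan subalgebra $\fh\subseteq\fg\cong\fg^*$.

In more detail, let $\Phi$ be the root system, $r$ its rank and $W$ the Weyl group. A subsystem $\Psi\subseteq\Phi$ is \textit{parabolic} if $\Psi=\Phi\cap\Span\Psi$, and \textit{good} if it is parabolic of rank $r-1$. Evens and Li show that $\bar\fh$ is normal, that it has one $\fh$-orbit $\mathring C(\Psi)$ for each parabolic $\Psi$, and that the components of $\bar\fh-\fh$ are the closures of the $\mathring C(\Psi)$ with $\Psi$ good. Our main result determines exactly when this description of the boundary extends to $X$. Put $O_\Psi:=D\cdot\mathring C(\Psi)$.

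\begin{theorem}[see Theorem \ref{boundary}]\label{m1}
The assignment $\Psi\mapsto\overline{O_\Psi}$ defines an injection
\[
\{\text{good root subsystems of }\Phi\}/W\longrightarrow\{\text{irreducible components of }X-\fg^*\}.
\]
It is a bijection if and only if every simple factor of $\fg$ is one of $\fsl_2,\fsl_3,\fsl_4,\fsl_5$. In that case $X$ is regular in codimension one.
\end{theorem}

For arbitrary $\fg$, the results of \cite{EL2} extend to the locus $X^{ss}$ of points which are $G$-semistable in the Pl\"ucker embedding.

\begin{theorem}[see Theorem \ref{ss}]\label{m2}
$\ $
\begin{enumerate}
\itemsep 0em
\item We have $X^{ss}=D\cdot\bar\fh$, and this variety is normal and Cohen--Macaulay.
\item The $D$-orbits in $X^{ss}$ are the $O_\Psi$, indexed by the parabolic subsystems modulo $W$. The orbit $O_\Psi$ has codimension $r-\rk\Psi$.
\item The inclusion $\bar\fh\subseteq X$ induces an isomorphism $\bar\fh/W\cong X/\!/G$.
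\end{enumerate}
\end{theorem}

On the whole of $X$, normality and finiteness of the orbit set fail for all but finitely many simple Lie algebras.

\begin{theorem}[see Proposition \ref{extraA} and Theorems \ref{sl6}, \ref{nonnormal}]\label{m3}
Suppose that the Dynkin diagram of $\fg$ has a subdiagram of type $A_5$, as it does when $\fg$ is simple of rank at least six. Then $X$ is not normal and has infinitely many $D$-orbits. For $\fg=\fsl_6$, the singular locus of $X$ has codimension one.
\end{theorem}

We also show that $X$ is smooth only for products of copies of $\fsl_2$, and that it is normal for $\fsl_3$. We do not decide normality for the remaining simple Lie algebras, all of which have rank at most five. When the map in Theorem \ref{m1} is not surjective, we construct an additional component but do not list all of them.

We comment on related work. The variety $\bar\fh$ is a matroid Schubert variety in the sense of Ardila and Boocher \cite{AB}. Crowley \cite{Cro} studies such varieties as equivariant compactifications, and Porcher \cite{Por} determines when they are Gorenstein. The variety $X$ is an instance of the Schubert compactifications of linear spaces of matrices considered by Galgano, Gesmundo and Keneshlou \cite{GGK}. They prove normality for pencils and show by example that it can fail for larger spaces. The closed $D$-orbits in the variety of all Lagrangian subalgebras were classified in \cite{EL1}. Theorem \ref{m2}(3) compactifies the Chevalley restriction theorem, and its analogue for the group is due to He and Starr \cite{HS}. Our arguments use the closure of the set of Cartan subalgebras, which Iliev and Manivel \cite{IM1,IM2} studied for $\fsl_n$ as the \textit{variety of reductions}. The square-zero abelian subalgebras used in Section \ref{extra} appear in \cite[\S2.1]{IM2}.

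The paper has the following structure. Section 2 sets up two systems of coordinates on $X$. Section 3 proves Theorem \ref{m2}. Section 4 proves Theorem \ref{m1}, by constructing unstable divisors and then excluding them in small rank. Section 5 treats normality.

\section{Construction of \texorpdfstring{$\gbar$}{gbar}}

In this section, we describe the points of $X$ by linear algebra and recall what we need about $\bar\fh$.

Identify $\fg^*$ with $\fg$ by the Killing form $\kappa$. Then $\fd=\fg\oplus\eps\fg$ with $\eps^2=0$, and its invariant form is $(x+\eps u,x'+\eps u')=\kappa(x,u')+\kappa(u,x')$. The group $D$ is generated by $G$ and the \textit{translations} $x+\eps u\mapsto x+\eps(u+[y,x])$, $y\in\fg$. The variety $X$ is the closure in $\Gr(\dim\fg,\fd)$ of the set of subalgebras
\[
\fl_y:=\{x+\eps[y,x]:x\in\fg\},\qquad y\in\fg.
\]
It is also stable under the rescalings $\eps\mapsto c\eps$, $c\in\C^\times$, which send $\fl_y$ to $\fl_{cy}$. It is the product of the corresponding varieties for the simple factors of $\fg$.

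Every Lagrangian subspace $\fl\subseteq\fd$ is uniquely of the form
\[
\fl(\fs,\omega):=\{x+\eps u: x\in\fs,\ \kappa(u,-)|_{\fs}=\omega(x,-)\},
\]
with $\fs\subseteq\fg$ a subspace and $\omega$ an alternating form on $\fs$, cf.\ \cite{KS}. We have $\fl\cap\fg=\ker\omega$ and $\fl\cap\eps\fg=\eps\fs^\perp$. Translation by $y$ adds to $\omega$ the form $\omega_y(x,x'):=\kappa(y,[x,x'])$. Hence
\begin{equation}\label{orbit}
D\cdot\fl(\fs,0)\cong G\times^{N_G(\fs)}[\fs,\fs]^*.
\end{equation}
Exchanging the roles of the two summands, $\fl$ is also determined by $\fa:=\fl\cap\fg$ and an element $\beta\in\wedge^2(\fg/\fa)$. As a form on $\fa^\perp$, it is given by $\beta(u,u')=\kappa(x,u')$ for $x+\eps u\in\fl$. We then write $\fl=\fl[\fa,\beta]$.

Let $Y\subseteq\Gr(r,\fg)$ be the closure of the set of Cartan subalgebras. It has dimension $\dim\fg-r$ and consists of abelian subalgebras.

\begin{lemma}\label{basic}
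$\ $
\begin{enumerate}
\itemsep 0em
\item The boundary $X-\fg$ is the locus $\fs\ne\fg$, and it has pure codimension one.
\item If $\fl(\fs,\omega)\in X$, then $\ker\omega$ contains a member of $Y$. The number $\dim\fs-r$ is even, and it bounds the rank of $c\omega+\omega_y|_{\fs}$ for all $c\in\C$ and $y\in\fg$.
\item The set $X^\circ:=\{\fl\in X:\dim\fl\cap\fg=r\}$ is open. The map $\pi:X^\circ\to Y$, $\fl\mapsto\fl\cap\fg$, is a $G$-equivariant morphism with section $\fa\mapsto\fl(\fa,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\fs=\fg$ is the nonvanishing of a Pl\"ucker coordinate, and the $\fl_y$ form a linear subspace of this chart. This gives (1). The first claim of (2) is a closed condition which holds for $\fl_y$ with $y$ regular semisimple. Applied to $\fl(\fs,c\omega+\omega_y)\in X$, it gives the rank bound. The parity of $\dim\fl\cap\eps\fg$ is constant in connected families of Lagrangian subspaces, so $\dim\fs\equiv\dim\fg\equiv r \pmod 2$. Finally, (3) follows from (2) and the formula $\lim_{t\to\infty}\fl_{ty}=\fl(\fg^y,0)$, where $\fg^y$ is the centralizer of $y$.
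\end{proof}

We use the following facts from \cite[Sections 2 and 3]{EL2}. The variety $\bar\fh$ is normal and Cohen--Macaulay, and is the closure of $\{(\lambda(h))_{\lambda}:h\in\fh\}$ in $(\PP^1)^{\Phi^+}$. It is the disjoint union of the sets $\mathring C(\Psi)$, $\Psi$ parabolic. The points of $\mathring C(\Psi)$ have coordinates $\lambda(h)$ for $\lambda\in\Psi$ and $\infty$ for $\lambda\notin\Psi$. In our notation,
\[
\mathring C(\Psi)=\{\fl(\fm_\Psi,\omega_h):h\in\fh\},
\]
where $\fm_\Psi\supseteq\fh$ is the Levi subalgebra with root system $\Psi$.

The open set $\cR:=\bar\fh\cap X^\circ$ is the locus where no coordinate is zero. In the inverse coordinates $z_\lambda$ it is the closure of $\{(1/\lambda(h))_\lambda\}$ in $\C^{\Phi^+}$, the reciprocal variety of Proudfoot and Speyer \cite{PS}.

\section{The Semistable Locus of \texorpdfstring{$\gbar$}{gbar}}

In this section, we show that $\bar\fh$ controls the semistable part of $X$. Let $H\subseteq G$ be the maximal torus with Lie algebra $\fh$.

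\begin{theorem}\label{ss}
We have $X^{ss}=D\cdot\bar\fh$. It is covered by translates of an open subset isomorphic to $G\times^{N_G(H)}\cR$, so it is normal and Cohen--Macaulay. Its $D$-orbits are the $O_\Psi$, for $\Psi$ parabolic modulo $W$, and $O_\Psi$ has codimension $r-\rk\Psi$. Moreover $\bar\fh/W\cong X/\!/G$.
\end{theorem}

\begin{proof}
The Cartan subalgebras form an open orbit $G/N_G(H)$ in $Y$. Its preimage in $X^\circ$ is $G\times^{N_G(H)}\pi^{-1}(\fh)$. This preimage is reduced, and the regular semisimple elements of $\fg$ are dense in it. Hence $\pi^{-1}(\fh)$ is reduced and the regular elements of $\fh$ are dense in it, so $\pi^{-1}(\fh)=\cR$. Every $\fh$-orbit in $\bar\fh$ meets $\cR$. Therefore $D\cdot\bar\fh$ is the union of the translates of this open set.

The set $O_\Psi$ is the orbit of $\fl(\fm_\Psi,0)$. Its codimension follows from (\ref{orbit}), since a Levi subalgebra is its own normalizer. Two such orbits agree exactly when the Levi subalgebras are conjugate, that is, when the subsystems are $W$-conjugate.

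A Pl\"ucker vector of a point of $\bar\fh$ has $H$-weight $\sum_{\lambda\in\Phi}\lambda=0$, and a vector fixed by a maximal torus has a closed $G$-orbit. So the points of $\bar\fh$ are semistable, and their $G$-orbits are closed in $X^{ss}$. For $y\in\fm_\Psi$, the $G$-orbit closure of $\fl(\fm_\Psi,\omega_y)$ meets $\mathring C(\Psi)$, because every adjoint orbit closure in $\fm_\Psi$ meets $\fh$. Thus $D\cdot\bar\fh\subseteq X^{ss}$.

The morphism $\bar\fh\to X/\!/G$ is proper and dominant, hence surjective. Each fiber of $X^{ss}\to X/\!/G$ has a unique closed orbit, so every $G$-orbit closure in $X^{ss}$ meets $\bar\fh$. As $D\cdot\bar\fh$ is open and $G$-stable, it equals $X^{ss}$.

Finally, $\bar\fh/W\to X/\!/G$ is finite, since it pulls an ample bundle back to an ample bundle. It is birational by the Chevalley restriction theorem, and its target is normal. So it is an isomorphism.
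\end{proof}

\begin{corollary}
The variety $X$ is smooth if and only if $\fg$ is a product of copies of $\fsl_2$.
\end{corollary}

\begin{proof}
The cone $\cR$ has dimension $r$ and spans $\C^{\Phi^+}$, so it is smooth only if $|\Phi^+|=r$. In that case $X=(\PP^3)^r$.
\end{proof}

\section{Boundary Components of \texorpdfstring{$\gbar$}{gbar}}

In this section, we prove Theorem \ref{m1}. By Theorem \ref{ss}, the boundary components which meet $X^{ss}$ are the $\overline{O_\Psi}$ with $\Psi$ good, and $X^{ss}$ is regular in codimension one. In view of Lemma \ref{basic}(1), it remains to prove the following.

\begin{theorem}\label{boundary}
The set $X-X^{ss}$ has codimension at least two if and only if every simple factor of $\fg$ is $\fsl_n$ with $n\le5$.
\end{theorem}

Since $X$ and $D\cdot\bar\fh$ are compatible with products, it suffices to prove this for simple $\fg$.

\subsection{Unstable Components}\label{extra}

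\begin{prop}\label{extramin}
Let $\fg$ be simple and not of type $A$, and let $e$ be a highest root vector. Then $D\cdot\fl(\fg^e,0)$ has codimension one in $X$ and does not meet $X^{ss}$.
\end{prop}

\begin{proof}
The point $\fl(\fg^e,0)=\lim\fl_{te}$ lies in $X$. Let $\fg=\bigoplus_{i=-2}^2\fg(i)$ be the grading by the coroot of the highest root. Outside type $A$, the parabolic subalgebra $\bigoplus_{i\ge0}\fg(i)$ is maximal, $\fg(1)$ is an irreducible $\fg(0)$-module of dimension at least two, and $[\fg(1),\fg(1)]=\fg(2)$. So $\fg^e=[\fg(0),\fg(0)]\oplus\fg(1)\oplus\fg(2)$ is perfect and has codimension one in its normalizer. Now apply (\ref{orbit}). The orbit is unstable because $\fg^e$ is not a Levi subalgebra.
\end{proof}

The second construction starts from $\fk:=\fsl_6$. Write $\C^6=U\oplus U'$ with $\dim U=\dim U'=3$. Grade $\fk$ so that $\fk_{-1}=\Hom(U,U')$ and $\fk_1=\Hom(U',U)$, and put $\fp:=\fk_0\oplus\fk_1$. Let $\gamma$ be the cocharacter of $PGL_6$ defining this grading. For $t\in\C$, let $\theta_t$ multiply $\fk_i$ by $t^{i+1}$. Thus $\theta_t=t\Ad_{\gamma(t)}$ for $t\neq0$, and $\theta_0$ is the projection to $\fk_{-1}$.

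\begin{lemma}\label{gale}
A general $\fb\in\Gr(5,\fk_{-1})$ equals $\theta_0\ft$ for some Cartan subalgebra $\ft$ of $\fk$. In particular, $\fb=\lim_{t\to0}\Ad_{\gamma(t)}\ft$ is a limit of Cartan subalgebras.
\end{lemma}

\begin{proof}
We use the classical Gale transform. The space $\PP(\fb)$ meets the Segre variety $\PP^2\times\PP^2$, of degree six, in six points in linearly general position. Choose representatives $\ell_i\otimes m_i\in U^*\otimes U'$ with sum zero. Since $\fb$ contains an invertible map, the $\ell_i$ span $U^*$ and the $m_i$ span $U'$. They therefore define an exact sequence $0\to U\to\C^6\to U'\to0$. Split it, and let $\ft$ be the diagonal Cartan subalgebra of the middle term. The matrix unit $E_{ii}$ induces the map $\ell_i\otimes m_i$ from $U$ to $U'$, so $\theta_0\ft=\fb$.
\end{proof}

\begin{prop}\label{extraA}
Suppose that $\fg$ has a Levi subalgebra $\fm=\fz\oplus\fk$ with center $\fz$ and $\fk\cong\fsl_6$. Then $X-X^{ss}$ contains a divisor, and $X$ has infinitely many $D$-orbits.
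\end{prop}

\begin{proof}
Let $F\subseteq Y$ be the set of conjugates of the subalgebras $\fz\oplus\fb$, where $\fb\in\Gr(5,\fk_{-1})$ contains an invertible map $U\to U'$. Such a subalgebra determines $\fz$, as its set of semisimple elements. So it determines $\fm$, $\fb$ and $U'=\fb\cdot\C^6$. Therefore
\[
\dim F=(\dim\fg-r-30)+9+20=\dim Y-1.
\]
The stabilizer of $U'$ in $PGL_6$ acts on the $20$-dimensional variety $\Gr(5,\fk_{-1})$ through the $16$-dimensional group $PGL_3\times PGL_3$. So $F$ has infinitely many $G$-orbits. Translations fix $\fl(\fa,0)$ when $\fa$ is abelian, so $X$ has infinitely many $D$-orbits.

The elements of $\fb$ have square zero, so no member of $\bar F$ contains a regular element of $\fg$. Hence $\pi^{-1}(\bar F)$ lies in the boundary of $X$. Near a general point, $\bar F$ is the zero set of one function on $Y$. As $\pi$ is surjective, $\pi^{-1}(\bar F)$ has a component of codimension one in $X^\circ$. Its closure is not one of the $\overline{O_\Psi}$, since these meet $\pi^{-1}(\fh)$. So it is a boundary component disjoint from $X^{ss}$.
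\end{proof}

\begin{rmk}
An argument in \cite[\S2.2]{IM2} asserts that the complement of the open orbit in $Y$ is irreducible for $\fsl_n$. The divisor $\bar F$ shows that this fails for $n\ge6$.
\end{rmk}

\subsection{Local Subalgebras in Small Rank}

Let $\fg=\fsl_n$ and $V=\C^n$, and write $X_n$ for $X$, with $X_1$ a point. We use the trace form in place of $\kappa$. We replace $\fl\in X_n$ by the Lagrangian subspace $\Lambda:=\C1\oplus\fl$ of the matrix algebra $M_n[\eps]$. For $\fl=\fl_y$ we get $(1+\eps y)M_n(1-\eps y)$. Hence every $\Lambda\in X_n$ is a unital \textit{associative} subalgebra, and the $D$-orbits are the conjugacy classes under $GL_n(\C[\eps])$. If $\Lambda=\fl(S,\omega)$, then $S\subseteq M_n$ is a subalgebra and
\begin{equation}\label{cyc}
\omega(ab,c)=\omega(a,bc)+\omega(b,ca).
\end{equation}

Let $X_n^{loc}$ be the set of $\Lambda\in X_n$ which are local algebras. For these, $S=\C1\oplus J$ with $J$ nilpotent, and we regard $\omega$ as a form on $J$. By Lemma \ref{basic}, the number $\dim J-(n-1)$ is even and bounds the ranks of $\omega_y$ and $\omega+\omega_y$ on $J$. If it is zero, then $\omega=0$ and $J\in Y$. Let $\zeta$ be the dimension of the set of forms $\omega$ which occur with a given $J$.

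\begin{lemma}\label{zeta}
$\ $
\begin{enumerate}
\itemsep 0em
\item If $\dim J=n+1$ and $J$ is not commutative, then $\zeta\le\dim J$.
\item Let $x,w\in J$, let $d$ be the dimension of $\Span(x,x^2,\dots)$, and let $c$ be the codimension in $J$ of $P:=\Span\{a^k:a\in\Span(x,w),\ k\ge1\}$. Then $\zeta\le\dim J-d+\binom{c+1}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $y$ with $\omega_y|_J\ne0$. The forms $\omega_y$, $\omega$ and $\omega+\omega_y$ have rank at most two. So $\omega_y=\xi_1\wedge\xi_2$, and $\omega=\xi\wedge\eta$ for some $\xi\in\Span(\xi_1,\xi_2)$. This leaves $1+(\dim J-1)$ parameters.

(2) Consider the vector space of all alternating forms satisfying (\ref{cyc}). For such a form, the kernel is a subalgebra, and $\omega(a,a^k)=0$ because $\omega(a^k,a)=k\,\omega(a,a^k)$. So $\omega(x,-)$ lies in a space of dimension $\dim J-d$. If $\omega(x,-)=0$, then $\omega(w,-)$ vanishes on $P$, so it lies in a space of dimension $c$. If also $\omega(w,-)=0$, then $\omega$ is a form on $J/P$.
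\end{proof}

\begin{prop}\label{local}
For $n=2,3,4,5$, the dimension of $X_n^{loc}$ is at most $1,4,10,22$, respectively.
\end{prop}

\begin{proof}
We divide the possible $J$ into finitely many families. We write $\delta$ for the dimension of a family and bound $\delta+\zeta$.

Let $l$ be minimal with $J^l=0$. The flag $J^iV$ places $J$ in the nilradical $\fu$ of a parabolic subalgebra with $l$ blocks. We write $\fn$ for the strictly upper triangular matrices. The algebra $\fu$ moves in a family of dimension $\dim\fu$. A subalgebra of codimension one in $\fu$ contains $\fu^2$. Also, a general tuple of $\dim J/J^2$ elements of $J$ generates $J$, and counting such tuples gives
\begin{equation}\label{gen}
\delta\le\dim\fu+(\dim J/J^2)(\dim\fu-\dim J).
\end{equation}

\textit{The cases $n\le3$.} Here $\dim J=n-1$ and $\omega=0$. For $n=2$ we have $\delta=1$. For $n=3$, $J$ is conjugate to $\Span(\alpha E_{12}+\alpha' E_{23},E_{13})$. Either $S\cong\C[x]/(x^3)$ and $\delta=4$, or $J^2=0$ and $\delta=2$.

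\textit{The case $n=4$.} Suppose $\dim J=3$, so $\omega=0$ and $J$ is commutative. If $l=4$, then $J$ is generated by a regular nilpotent element and $\delta=9$. Otherwise $\dim\fu\le5$. If $\dim\fu=5$, not every point of $\Gr(3,\fu)$ is commutative, so $\delta\le5+5$. If $\dim\fu\le4$, then $\delta\le7$.

Suppose $\dim J=5$. If $l=3$, then $J=\fu$, so $\delta=5$, and $\zeta\le5$ by Lemma \ref{zeta}(1). If $l=4$, then $\fn^2\subseteq J\subseteq\fn$. The form $[a,b]_{14}$ has rank at most two on $J$, so the entries $a_{12}$ and $a_{34}$ are proportional on $J$. Thus $\delta\le7$. Lemma \ref{zeta}(2), with $d=3$ and $c\le1$, gives $\zeta\le3$.

\textit{The case $n=5$.} If $\dim J=4$, then $\delta+\zeta\le\dim Y=20$. The case $J=\fn$ does not occur, since $[a,b]_{15}+[a,b]_{24}$ has rank $8>6$. So let $\dim J\in\{6,8\}$.

If $l=2$, then $J=\fu$ has dimension six and $\delta+\zeta\le6+15$. By Schur's theorem \cite{Jac}, a commutative nilpotent subalgebra of $M_5$ of dimension six has square zero. Hence for $l\ge3$ and $\dim J=6$, Lemma \ref{zeta}(1) gives $\zeta\le6$, and \textit{it suffices to show $\delta\le16$}.

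\smallskip
(a) \textit{$l=3$.} Here $\dim\fu$ is $7$ or $8$. If $\dim J=8$, then $J=\fu$. Matrix units $a,b,c\in\fu$ with $ab\ne0$ satisfy $bc=ca=0$, so $\omega(J^2,J)=0$ by (\ref{cyc}). Thus $\omega$ is a form of rank at most four on a space of dimension at most six, and $\delta+\zeta\le8+14$.

Let $\dim J=6$. If $\dim\fu=7$, then $\delta\le13$. If $\dim\fu=8$ and $\dim J^2\ge2$, then $\delta\le16$ by (\ref{gen}). Suppose $\dim\fu=8$ and $J^2=\C z$. Then $\dim J^2V=\rk z$ is at most $\dim V/JV$ and at most $\dim JV/J^2V$. So these three dimensions are $1,2,2$. The subspace $L:=\{v\in JV:Jv=0\}$ contains $J\ker z$ and has dimension one or two. In the first case, the flag $V\supset\ker z\supset L$ places $J$ in a nilradical of dimension seven. In the second, $J$ lowers the complete flag $V\supset\ker z\supset JV\supset L\supset J^2V$ by two steps. Then $J$ is conjugate to $\fn^2$ and $\delta\le10$.

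\smallskip
(b) \textit{$l=4$.} Here $\dim\fu=9$, and we use only that $J\subseteq\fu$ and $J^3\ne0$. Let $V^1,\dots,V^4$ be the successive quotients of the flag. An element $a\in\fu$ induces maps
\[
V^1\xrightarrow{p(a)}V^2\xrightarrow{q(a)}V^3\xrightarrow{s(a)}V^4.
\]
Transposition preserves $X_5$, so we may assume that the block sizes are $(2,1,1,1)$ or $(1,2,1,1)$. In the first case, if $\dim p(J)=1$, we move the common kernel of $p(J)$ into the second block and are in the second case. Three possibilities remain.

\textit{Sizes $(2,1,1,1)$ and $\dim p(J)=2$.} Take general $x,w\in J$. As $a$ runs over $\Span(x,w)$, the components $p(a)$, $q(a)p(a)$, $s(a)q(a)p(a)$ of $a,a^2,a^3$ each span a plane. So $\dim P\ge6$ and $\dim J^2\ge4$. If $\dim J=6$, then $\delta\le15$ by (\ref{gen}). If $\dim J=8$, then $\delta\le9+3$ and $\zeta\le5+3$.

\textit{Sizes $(1,2,1,1)$ and $\dim q(J)=2$.} We claim that $J$ contains the four-dimensional space $\fu^2$. It contains the line $\fu^3$, and $ab$ has components $(q(a)p(b),\,s(a)q(b))$ in $\fu^2/\fu^3$. If these do not span, there is a nonzero $v\in V^2$ with $q(a)p(b)=s(a)q(b)v$ for all $a,b\in J$. Then $p$ and $s$ vanish on $\ker q|_J$. So $J$ has two-dimensional image in $\fu/\fu^2$, and the claim follows from $\dim J\ge6$.

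Thus $\delta\le9+6$ if $\dim J=6$, and $\delta\le9+4$ if $\dim J=8$. In the latter case there is $w\in J$ with $s(w)=0$ and $q(w)p(w)\ne0$, since a nondegenerate quadratic form on $\C^4$ does not vanish on a hyperplane. For general $x\in J$, the elements $x,w,x^2,w^2,xw+wx,x^3$ of $P$ are independent. So $\zeta\le5+3$.

\textit{Sizes $(1,2,1,1)$ and $q(J)=\C\xi$.} Then $J$ lies in $\fu':=\{a\in\fu:q(a)\in\C\xi\}$. This algebra has dimension eight, its square has dimension three, and it moves in a family of dimension at most ten. If $J=\fu'$, then $x,w,x^2,w^2,x^3$ are independent for general $x,w$, so $\delta+\zeta\le10+(5+6)$.

Let $\dim J=6$, and write $q=q_0\xi$ and $p_0=\xi\circ p$. The linear forms $p_0,q_0,s$ are nonzero on $J$. If they are not all proportional, then $q_0\otimes p_0$ and $s\otimes q_0$ are independent, so $J^2=(\fu')^2$. If they are proportional, the two relations cut out $J$ in $\fu'$. In both cases $J\supseteq(\fu')^2$, so $\delta\le10+\dim\Gr(3,5)=16$.

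\smallskip
(c) \textit{$l=5$.} We may assume that $J\subseteq\fn$ contains the standard Jordan block $x$. Let $J_i\subseteq\C^{5-i}$ be the space of $i$th superdiagonals of elements of $J\cap\fn^i$. It contains the constant vectors. Multiplying by $x$ shows that deleting the first or the last entry maps $J_i$ to $J_{i+1}$. Hence, for $i\le2$, $\dim J_i\ge2$ implies $\dim J_{i+1}\ge2$. Also, we cannot have $\dim J_1=3$ and $\dim J_2=2$. Indeed, $J_1$ would then contain the kernels $(1,0,0,0)$ and $(0,0,0,1)$ of both deletions, which forces $J_2=\C^3$.

So the dimensions of the $J_i$ are $(1,2,2,1)$ or $(2,3,2,1)$. In the first case $J\supseteq\fn^3$, and $J/\fn^3$ is a hyperplane in a four-dimensional space determined by the line $J_1$. Thus $\delta\le10+3+3$. In the second case $J\supseteq\fn^2$ and $\delta\le10+4$. Choose $w\in J$ whose first superdiagonal is nonconstant with nonzero entries. The leading superdiagonals of $w^2$ and $w^3$ are not both constant, so $\dim P\ge6$ and $\zeta\le4+3$.
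\end{proof}

\subsection{The Unstable Locus in Small Rank}

We now reduce to the local case. Any $\Lambda\in X_n$ is the limit at $t=0$ of $\C1\oplus\fl_{y}$ for some $y\in\fsl_n(\C((t)))$. Over $\C((t))$, intersect this algebra with $M_n(\C[[t]])[\eps]$. The result is a finite $\C[[t]]$-algebra whose reduction modulo $t$ is $\Lambda$. A complete set of primitive orthogonal idempotents of $\Lambda$ lifts to it. After conjugating by an element of $GL_n(\C[[t]][\eps])$, the lifts are the projections of a decomposition $V=\bigoplus V_i$. Then $y$ commutes with these projections.

Put $m_i:=\dim V_i$. We have shown that, up to the action of $D$,
\begin{equation}\label{blocks}
\Lambda=\bigoplus_{i,j}\Lambda_{ij},\qquad\Lambda_{ij}\subseteq\Hom(V_j,V_i)[\eps],\qquad\dim\Lambda_{ij}=m_im_j,\qquad\Lambda_{ii}\in X^{loc}_{m_i}.
\end{equation}
The space $\Lambda_{ji}$ is the orthogonal of $\Lambda_{ij}$, so each determines the other. If all $m_i=1$, then $y$ is diagonal and $\Lambda\in\bar\fh$.

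\begin{lemma}\label{link}
Fix $\Lambda_{ii}$ and $\Lambda_{jj}$, where $i\ne j$. The possible $\Lambda_{ij}$ depend on at most
\begin{enumerate}
\itemsep 0em
\item $\lfloor m^2/4\rfloor$ parameters if $(m_i,m_j)=(m,1)$ with $m\ge2$;
\item $3$ parameters if $(m_i,m_j)=(2,2)$, and $2$ if moreover $\Lambda_{ij}$ has no invertible element;
\item $6$ parameters if $(m_i,m_j)=(3,2)$, and $5$ if moreover $S_{ii}\cong\C[x]/(x^3)$.
\end{enumerate}
Here $S_{ii}$ is the reduction of $\Lambda_{ii}$ modulo $\eps$.
\end{lemma}

\begin{proof}
Put $T:=\Hom(V_j,V_i)$. The space $\Lambda_{ij}$ is determined by its projection $A\subseteq T$, its intersection $\eps B$ with $\eps T$, and a linear map $A\to T/B$. Let $a:=\dim A=\dim T/B$.

(1) Choose a complete flag $L_\bullet$ of $V_i$ preserved by $S_{ii}$. Then $\Lambda_{ii}\supseteq\eps S_{ii}^\perp$ contains $\eps b$ for every traceless $b$ preserving the flag. If $L_k$ is the smallest member containing $A$, it follows that $A\subseteq L_k\subseteq B$. So there are at most $a(k-a)+a(m-k-a)+a^2=a(m-a)$ parameters.

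(2), (3) Here $S_{ii}\subseteq\Lambda_{ii}$ and $S_{jj}\subseteq\Lambda_{jj}$ are commutative. One of $V_i,V_i^*$ is free of rank one over $S_{ii}$, and both $V_j,V_j^*$ are free of rank one over $S_{jj}\cong\C[e]/(e^2)$. Replacing $\Lambda_{ij}$ by $\Lambda_{ji}$ if necessary, we identify $T$ with the local ring $R:=S_{ii}\otimes S_{jj}$. Then $A$ and $B$ are ideals, and $A\to R/B$ is $R$-linear.

The algebra $\Lambda_{jj}$ contains $\eps b$ with $b$ invertible, and $b$ maps $A$ into $B$. Hence $a\le m_i$, and $A$ determines $B$ when $a=m_i$. If $A$ is cyclic, then $\dim\Hom_R(A,R/B)\le a$. Otherwise $A$ has two generators, because $a\le3$ and the socle of $R$ has dimension at most two. No map $A\to R/B$ is then surjective, so $\dim\Hom_R(A,R/B)\le2(a-1)$.

Let $R=\C[x,e]/(x^2,e^2)$. There is at most one parameter for $a\le1$. For $a=2$ we have $A=(\alpha x+\alpha'e)$, which gives $1+2$ parameters. The generator is an invertible map $V_j\to V_i$ when $\alpha\alpha'\ne0$. This proves (2).

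Let $R=\C[x,e]/(x^3,e^2)$. This ring is Gorenstein, so $A$ is the annihilator of an ideal $I$ of colength $a$, and $A$ is cyclic unless $I=(x,e)^2$. For $1\le a\le3$, the ideals of colength $a$ in $\C[[x,e]]$ depend on $a-1$ parameters. For $a=1,2,3$ we get at most $1$, $1+1+2$ and $\max(2+3,\,4)$ parameters.

Let $R=\C[x,x',e]/((x,x')^2,e^2)$, with socle $\Span(xe,x'e)$. An ideal of dimension two is the socle, or is generated by an element of $\Span(x,x',xe,x'e)$. An ideal of dimension three contains the socle. Both families have dimension two, as does the family of ideals of colength two. For $a=1,2,3$ we get at most $1+1$, $2+2+2$ and $2+4$ parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Propositions \ref{extramin} and \ref{extraA} prove necessity. Let $\fg=\fsl_n$ with $n\le5$. Fix a decomposition of $V$ in which some $m_i\ge2$, and let $\cF$ be the set of $\Lambda\in X_n$ satisfying (\ref{blocks}). It suffices to show that $\dim D\cdot\cF\le n^2-3$.

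The set $\cF$ is stable under the block diagonal subgroup $D_0$ of $GL_n(\C[\eps])$, and $\Lambda$ is fixed by its unit group $\Lambda^\times$. So the nonempty fibers of the action map $GL_n(\C[\eps])\times\cF\to X_n$ have dimension at least $\dim\Lambda^\times D_0=n^2+\sum m_i^2$. We must therefore prove
\begin{equation}\label{goal}
\dim\cF\le\sum m_i^2-3.
\end{equation}
Note that if $\Lambda_{ij}$ contains an invertible element $u$, then $\Lambda_{ik}=u\Lambda_{jk}$ for all $k$, by dimension.

Suppose the sizes are $(m,1,\dots,1)$, with $k$ ones. Add the blocks of size one successively. When block $i$ is added, either $\Lambda_{ij}=\C\eps$ for all earlier blocks $j$ of size one, and only $\Lambda_{1i}$ varies, or some such $\Lambda_{ij}$ equals $\C(1+c\eps)$, and $c$ determines all the new data. By Lemma \ref{link}(1),
\[
\dim\cF\le\dim X_m^{loc}+k\lfloor m^2/4\rfloor.
\]
For sizes $(2,2,1)$, the off-diagonal blocks contribute at most $3+1$ parameters if $\Lambda_{12}$ has an invertible element, and at most $2+1+1$ otherwise. Proposition \ref{local} and Lemma \ref{link} now give the following table.
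\[
\begin{array}{c|ccccccc}
\text{sizes}&(2,1^k)&(3,1^k)&(4,1^k)&(5)&(2,2)&(2,2,1)&(3,2)\\ \hline
\dim\cF\le&1+k&4+2k&10+4k&22&5&6&10\\
\sum m_i^2-3&1+k&6+k&13+k&22&5&6&10
\end{array}
\]
The last bound is $\max(4+1+5,\,2+1+6)$. Since $n\le5$, we have $k\le2$ for $(3,1^k)$ and $k\le1$ for $(4,1^k)$. So (\ref{goal}) holds in every case.
\end{proof}

\section{Normality of \texorpdfstring{$\gbar$}{gbar}}

In this section, we show that $X$ is singular along a divisor for $\fsl_6$. We then pass to larger Lie algebras, and end with the example of $\fsl_3$.

\subsection{A Singular Divisor for \texorpdfstring{$\fsl_6$}{sl6}}

Let $\fg=\fk=\fsl_6$, with the trace form and the notation of Lemma \ref{gale}. On the open set $\Omega:=\{\fl[\fa,\beta]\in X^\circ:\fa\cap\fp=0\}$, put
\[
t\cdot\fl[\fa,\beta]:=\fl[\theta_t\fa,\theta_t\beta],\qquad t\in\C.
\]
For $t\ne0$ this is $\Ad_{\gamma(t)}$ followed by a rescaling of $\eps$, and it sends $\fl_y$ to $\fl_{y'}$ with $y'=t^{-2}\Ad_{\gamma(t)}y$. We thus obtain a morphism $\C\times\Omega\to\Omega$. Its value at $t=0$ is a retraction $\rho:\Omega\to\Omega$, which is invariant under the ten-dimensional group $\Gamma:=\C^\times\ltimes\exp\fk_1$.

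The point $\rho(\fl[\fa,\beta])$ records two things. The first is $\fb=\theta_0\fa$. The second is the restriction of $\beta$ to the four-dimensional space $K:=\fk_1\cap\fa^\perp=\fk_1\cap\fb^\perp$. Let $Q\subseteq\wedge^2K^*$ be the cone of degenerate forms. It is a normal quadric of dimension five.

\begin{lemma}\label{degree}
Let $\ft$ be a general Cartan subalgebra. For regular $y\in\ft$, write $\fl_y=\fl[\ft,\beta]$ and put $\phi(y):=\beta|_K$. Then $\phi$ is a dominant map to $Q$ of degree at least two.
\end{lemma}

\begin{proof}
In suitable coordinates adapted to $U$, a general $y$ has the block form $\left(\begin{smallmatrix}a&c\\1&0\end{smallmatrix}\right)$. Let $b\ne0$ be traceless and commute with $a$, and let $x:=\mathrm{diag}(b,b)\in\fp$. Then $[y,x]$ lies in $K$, and it is nonzero because $\ft\cap\fp=0$. It is in the kernel of $\phi(y)$, because $x$ is orthogonal to $\fk_1$. So $\phi$ takes values in $Q$.

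Now conjugate so that $\ft=\fh$ is diagonal and $U$ is general. Then $K$ consists of the matrices $u$ with zero diagonal and $\operatorname{im}u\subseteq U\subseteq\ker u$. In the coordinates $z_{ij}=1/(y_i-y_j)$, the map $\phi$ extends to
\[
\phi:\cR\longrightarrow Q,\qquad z\longmapsto\sum_{i<j}z_{ij}\,u_{ij}\wedge u_{ji}.
\]
We study it on the divisor $\cR':=\cR\cap\mathring C(\Psi)$, where $\Psi$ corresponds to the partition $\{1,2,3,4\}$, $\{5,6\}$. A point of $\cR'$ is given by $z_{56}$ and by $y\in\C^4/\C\one$, where $\one=(1,1,1,1)$.

\textit{Coordinates on $K$.} After rescaling the basis, $U=\Span(\one,f+e_5,g+e_6)$. Here $\one,f,g$ is a basis of a hyperplane $w^\perp\subset\C^4$, the covector $w$ is general subject to $\sum w_i=0$, and $f,g\in w^\perp$ are general. An element $u\in\fk_1$ is determined by its upper left $4\times4$ block, which can be any matrix killing $\one$ with image in $w^\perp$. This block induces an endomorphism $\bar u$ of $w^\perp/\C\one$. The lower right $2\times2$ block of $u$ is the matrix of $-\bar u$ in the basis $f,g$.

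Let $K'\supseteq K$ be the subspace of $\fk_1$ where $u_{11}=\dots=u_{44}=0$. The map $u\mapsto(w_iu_{ij})_{i,j\le4}$ identifies $K'$ with the five-dimensional space of $4\times4$ matrices with zero diagonal and zero row and column sums. Hence $\sigma_{ij}(u):=w_iu_{ij}+w_ju_{ji}$ defines a surjection $\sigma$ from $K'$ to the plane
\[
\sigma_{12}=\sigma_{34},\qquad\sigma_{13}=\sigma_{24},\qquad\sigma_{14}=\sigma_{23},\qquad\sigma_{12}+\sigma_{13}+\sigma_{14}=0.
\]
The kernel $K_0$ of $u\mapsto\bar u$ on $K'$ consists of the elements $u^v$, $v\in w^\perp/\C\one$, with
\[
u^v_{ij}=(v_i-v_j)w_j\qquad(i,j\le4).
\]
So $K'/K_0\cong\fsl_2$, and $K/K_0$ is the plane of matrices with zero diagonal in the basis $f,g$. The map $\sigma$ vanishes on $K_0$, and its kernel in $\fsl_2$ is a line depending only on $w$. Since $f,g$ are general, $\sigma_{12}$ and $\sigma_{14}$ are coordinates on $K/K_0$.

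\textit{The restriction to $\cR'$.} Let $\chi$ be the cross-ratio $\frac{(y_1-y_2)(y_3-y_4)}{(y_1-y_3)(y_2-y_4)}$. For $z\in\cR'$ and $u\in K$,
\begin{equation}\label{cross}
\phi(z)(u,u^v)=-\sum_{i<j\le4}\sigma_{ij}(u)\frac{v_i-v_j}{y_i-y_j}
=\Bigl(\frac{\sigma_{14}(u)}{1-\chi}-\frac{\sigma_{12}(u)}{\chi}\Bigr)\,d\chi_y(v).
\end{equation}
In particular, $\phi(\cR')$ lies in the divisor $Q'\subset Q$ of forms vanishing on $K_0\times K_0$. A form in $Q'$ induces a pairing of rank at most one between $K/K_0$ and $K_0$. This pairing determines the form up to a multiple of $u_{56}\wedge u_{65}$, which is accounted for by $z_{56}$.

By (\ref{cross}), specifying the pairing amounts to specifying $\chi(y)$ and $d\chi_y|_{w^\perp}$. A general level set of $\chi$ in the plane $\PP(\C^4/\C\one)$ is a smooth conic, not tangent to the line $\PP(w^\perp/\C\one)$. The kernel of $d\chi_y|_{w^\perp}$ is the point where the tangent to this conic at $[y]$ meets that line. Two tangents pass through a general point of the line. The scale of $y$ is then determined, because $d\chi_y$ is homogeneous of degree $-1$. So $\cR'\to Q'$ is dominant of degree two.

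\textit{Conclusion.} The point whose only nonzero coordinate is $z_{15}=1$ lies in $\cR$. Its image is not in $Q'$, because
\[
(u_{15}\wedge u_{51})(u^g,u^f)=w_1\sum_jw_jf_jg_j\ne0.
\]
As $\cR$ is irreducible, $\phi$ is dominant. Since $\dim\phi^{-1}(Q')\le4$, the fiber over a general point of $Q'$ is finite, and it has at least two points. As $Q$ is normal, Zariski's main theorem shows that $\phi$ is not birational.
\end{proof}

\begin{theorem}\label{sl6}
For $\fg=\fsl_6$, the singular locus of $X$ has codimension one.
\end{theorem}

\begin{proof}
By Lemmas \ref{gale} and \ref{degree}, $Z:=\rho(\Omega)$ has dimension $20+5$. So a general fiber of $\rho$ has dimension ten. Let $y\in\fg$ be general, with centralizer $\ft$. By Lemma \ref{degree}, there is a regular $y'\ne y$ in $\ft$ with $\rho(\fl_{y'})=\rho(\fl_y)$. It is not proportional to $y$, since $\phi$ is homogeneous of degree $-1$.

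The action of $\Gamma$ preserves the line $\C\theta_0(y)$, and $\theta_0$ is injective on $\ft$. So the orbits $\Gamma\cdot\fl_y$ and $\Gamma\cdot\fl_{y'}$ are distinct. Their stabilizers are finite, because $\ft\cap\fp=0$. Their closures are therefore two distinct components of the fiber, and both contain the point $\rho(\fl_y)$.

By generic smoothness, a general fiber of $\rho$ is smooth wherever $\Omega$ is smooth. So $\rho(\fl_y)$ is a singular point of $X$, and hence so is every point of $\exp(\fk_1)\cdot Z$. A general $\fb$ determines $U'$, and $\exp\fk_1$ acts simply transitively on the complements of $U$. Thus $\exp(\fk_1)\cdot Z$ has dimension $9+25=\dim X-1$.
\end{proof}

\subsection{Levi Subalgebras}

\begin{theorem}\label{nonnormal}
If $\fg$ has a Levi subalgebra $\fm=\fz\oplus\fk$ with center $\fz$ and $\fk\cong\fsl_6$, then $X$ is not normal.
\end{theorem}

\begin{proof}
Let $M$ be the corresponding Levi subgroup. Let $N$ be the closure in $X^\circ$ of the set of $\fl_y$ with $y\in\fm$ regular semisimple in $\fg$. Every point of $N$ has the form $\fl=\fz\oplus\fl'\oplus\fl''$, with $\fl'\in X_6^\circ$ and $\fl''\subseteq\fm^\perp\oplus\eps\fm^\perp$, and it satisfies $\fz\subseteq\pi(\fl)\subseteq\fm$. The morphism $N\to X_6^\circ$, $\fl\mapsto\fl'$, has the section $\fl'\mapsto\fz\oplus\fl'\oplus\eps\fm^\perp$. To see that this lands in $N$, let the $\fz$-component of $y$ tend to infinity in a general direction.

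The morphism $\mu:G\times^MN\to X^\circ$ is dominant, and we claim that it is unramified. The tangent space at $[1,\fl]$ is $\fm^\perp\oplus T_{\fl}N$. The connected center of $M$ acts trivially on $T_{\fl}N$ and has no zero weight on $\fm^\perp$. Since $d\mu$ is injective on $T_{\fl}N$, its kernel lies in $\fm^\perp$. An element $\xi$ of the kernel normalizes $\pi(\fl)$. Hence $[\xi,\fz]\subseteq\fm\cap\fm^\perp=0$, and $\xi=0$.

Suppose that $X$ is normal. A dominant unramified morphism from an irreducible variety to a normal variety is \'etale \cite[Expos\'e I, \S9]{SGA}. So $N$ is normal. A retract of a normal variety is normal, so $X_6^\circ$ is normal. But the singular divisor constructed in Theorem \ref{sl6} meets $X_6^\circ$, a contradiction.
\end{proof}

\begin{example}
Let $\fg=\fsl_3$. We show that $X$ is normal. The variety $Y$ is smooth by \cite{IM1}. For $\fa\in Y$, consider the linear map
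\[
S^2\fa\longrightarrow\wedge^4(\fg/\fa)^*\cong\wedge^2(\fg/\fa)\otimes\wedge^6(\fg/\fa)^*,\qquad y^2\longmapsto\omega_y\wedge\omega_y.
\]
The Borel-fixed points of $Y$ are the two abelian nilradicals. There $S^2\fa$ is irreducible under the Levi subgroup, and $\omega_{E_{13}}$ has rank four, so the map is injective. By Borel's fixed point theorem it is injective for every $\fa$. For regular $y$, the bivector $\beta$ of $\fl_y$ is proportional to $\omega_y\wedge\omega_y$. Hence $\pi:X^\circ\to Y$ is a locally trivial bundle of two-dimensional quadric cones, and $X^\circ$ is normal.

It remains to check that $X=D\cdot X^\circ$. In (\ref{blocks}), this is clear for the sizes $(3)$ and $(1,1,1)$. For the sizes $(2,1)$, the proof of Lemma \ref{link}(1) gives $\Lambda_{12}=\Span(\eps v_1,\,\alpha v_1+\alpha'\eps v_2)$ in a suitable basis of $V_1$. After translating by a multiple of $E_{21}$ we have $\alpha'\ne0$, and then $\Lambda\in X^\circ$.
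\end{example}

\end{document}
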